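\documentclass[12pt]{article}
\title{A short proof of the edge limit of the\\ truncated circular beta ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Circ}{\mathsf{Circ}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Valk\'o on the edge scaling limit of the truncated circular beta ensemble and of its normalized characteristic polynomial, for all $\beta>0$. The limit function solves a scalar Volterra equation built from hyperbolic Brownian motion. We show that the characteristic polynomial can be realized exactly as a Riemann sum version of the same equation, with nodes independent of the Brownian motion. The theorem then follows by dominated convergence. The same coupling gives an almost sure error of order $n^{-1/2}\log n$, and the limits of the rank-one multiplicative perturbations.
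\end{abstract}

\section{Introduction}

Deleting a row and the corresponding column of a random unitary matrix moves its eigenvalues into the unit disk $\D$. For an $n\times n$ matrix from the circular ensembles, a typical eigenvalue ends up at distance of order $1/n$ from the unit circle. Li and Valk\'o \cite{LV} found the limit of the spectrum and of the characteristic polynomial on this scale, for every $\beta>0$, using the theory of random Dirac operators. The purpose of this paper is to derive their result directly from the Szeg\H{o} recursion.

\subsection{Truncated unitary matrices and their beta versions}

The \emph{truncated circular beta ensemble} of size $n$ is the law of points $w_1,\dots,w_n\in\D$ with joint density proportional to
\begin{equation}\label{eq:density}
\prod_{j,k=1}^n(1-w_j\bar w_k)^{\frac\beta2-1}\prod_{j<k}|w_j-w_k|^2 .
\end{equation}
For $\beta=2$ these points are the eigenvalues of a truncated Haar unitary matrix of size $n+1$, as shown by \.Zyczkowski and Sommers \cite{ZS}. For general $\beta$, Killip and Kozhan \cite{KK} obtained \eqref{eq:density} by truncating the matrix model $\Circ_{n+1,\beta}$ of Killip and Nenciu \cite{KN}. We write
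\[
p_n(w)=\prod_{j=1}^n\frac{w-w_j}{1-w_j}
\]
for the normalized characteristic polynomial. The \emph{edge scaling} is the map $w\mapsto -in\log w$, with the principal branch of the logarithm. It sends the points to the upper half plane $\HH$.

When $\beta=2$ the ensemble is determinantal, and its edge limit can be read from the kernel \cite{ABKN}. The limit without rescaling was recently identified for all $\beta$ by Li, Liu and Najnudel \cite{LLN}.

\subsection{The edge scaling limit}

Let $b_1,b_2$ be independent two-sided standard Brownian motions. Let $\cH_\beta(u,z)$, $u\le0$, $z\in\C$, be the strong solution, entire in $z$, of
\begin{equation}\label{eq:SDE}
d\cH_\beta=\begin{pmatrix}0&-db_1\\0&db_2\end{pmatrix}\cH_\beta
-z\frac\beta8e^{\beta u/4}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\cH_\beta\,du
\end{equation}
with $\sup_{|z|<1}|\cH_\beta(u,z)-\binom10|\to0$ as $u\to-\infty$. It exists and is unique by \cite{VVzeta}, and we use nothing about it beyond this definition. Write $\cH_\beta=\binom AB$ and set
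\[
\cE_\beta(z)=A(0,z)-iB(0,z).
\]
The following is the main theorem of \cite{LV}, in its almost sure form.

\begin{theorem}[\cite{LV}]\label{thm:main}
Let $\beta>0$. The truncated circular beta ensembles of all sizes can be coupled with $\cE_\beta$ so that, almost surely,
\[
e^{-iz/2}p_n(e^{iz/n})\to\cE_\beta(z)\qquad\text{uniformly on compact subsets of $\C$,}
\]
and $\sum_j\delta_{-in\log w_j}$ converges vaguely on $\C$ to the counting measure of the zeros of $\cE_\beta$. In particular, both limits hold in distribution.
\end{theorem}

Our coupling also comes with a rate.

\begin{theorem}\label{thm:rate}
In the coupling constructed for Theorem \ref{thm:main}, there is an a.s.~finite $C$ such that
\[
\big|e^{-iz/2}p_n(e^{iz/n})-\cE_\beta(z)\big|\le C\,\frac{\log n}{\sqrt n}\,|z|\,e^{C|z|}
\qquad\text{for all $n\ge2$, $z\in\C$.}
\]
\end{theorem}

This improves on the bound $(e^{|z|\log^3n/\sqrt n}-1)C^{1+|z|^2}$ of \cite{LV}. In Corollary \ref{cor:pert} we also recover the limits of the rank-one multiplicative perturbations found there.

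\subsection{Earlier work and the method of proof}

The local limit of the circular beta ensemble itself is due to Killip and Stoiciu \cite{KS}. The limit of its characteristic polynomial is due to Chhaibi, Najnudel and Nikeghbali \cite{CNN} for $\beta=2$, and to Valk\'o and Vir\'ag \cite{VVzeta} in general.

The proof of Theorem \ref{thm:main} in \cite{LV} attaches a Dirac operator to the truncated model and shows that it is equivalent in law to the operator of the full model. It then uses the Hilbert--Schmidt convergence proved in \cite{VVop}, which rests on heat kernel estimates and an embedding by stopping times. Estimates for integral traces and canonical systems from \cite{VVzeta,VVpalm} carry this convergence over to the polynomials. Kwak \cite{Kwak} has since found a coupling in which the Hilbert--Schmidt distance has exact order $n^{-1/2}$.

We use none of these results. Our proof rests on two exact identities.
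\begin{enumerate}
\item The Szeg\H{o} recursion is linear interpolation along a path in $\HH$, and hence is a scalar Volterra equation (Lemma \ref{lem:discrete}). The equation \eqref{eq:SDE} reduces to the continuous version of it (Proposition \ref{prop:limit}).
\item The steps of this path have exactly the law of hyperbolic Brownian motion run for \emph{independent} random times (Lemma \ref{lem:sub}).
\end{enumerate}
The polynomial is therefore obtained from the limit by replacing integrals with Riemann sums, and one bound on the kernel (Lemma \ref{lem:bound}) is enough to pass to the limit. The only random matrix result that we use is the finite $n$ model of \cite{KK}.

Several ideas are taken from earlier work. The modified Verblunsky coefficients come from \cite{BNR}. Viewing them as the steps of a hyperbolic walk, and embedding the walk in hyperbolic Brownian motion, are ideas of Valk\'o and Vir\'ag \cite{VVsine,VVop}. The change of variables that removes the noise from \eqref{eq:SDE} is in \cite{VVzeta}, together with a matrix expansion in iterated integrals. Lemma \ref{lem:sub} is a probabilistic reading of Berezin's formula \cite{Berezin}, which writes the Berezin transform of the disk as a product of resolvents of the Laplacian; see also \cite[Chapter 2]{HKZ}. We prove all of these in the form in which we need them.

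\subsection{Outline of the paper}

Section \ref{sec:szego} turns the Szeg\H{o} recursion into a Volterra equation. Section \ref{sec:hbm} bounds the Brownian kernel and constructs the coupling. Section \ref{sec:edge} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:further} treats the error bound and the perturbed models, and Section \ref{sec:open} lists two open problems. Throughout, $C$ is an a.s.~finite random constant which does not depend on $n$ or $z$ and may change from line to line.

\section{The Szeg\H{o} recursion as a Volterra equation}\label{sec:szego}

In this section we fix notation for Volterra equations, recall the model of Killip and Kozhan, and prove the first identity.

\subsection{Volterra equations}

Let $K(t,s)$, $0<s<t\le1$, be a measurable kernel with $|K(t,s)|\le g(s)$, where $G:=\int_0^1g<\infty$. With the convention $s_{m+1}=1$, set
\begin{equation}\label{eq:series}
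V_K(\lambda)=1+\sum_{m\ge1}c_m(K)\lambda^m,\qquad
c_m(K)=\int_{0<s_1<\dots<s_m<1}\ \prod_{j=1}^mK(s_{j+1},s_j)\,ds .
\end{equation}
The integrand is at most $\prod_jg(s_j)$ in absolute value. Hence $|c_m(K)|\le G^m/m!$ and $V_K$ is entire. Suppose that $F$ is a bounded solution of
\begin{equation}\label{eq:volterra}
F(t)=1+\lambda\int_0^tK(t,s)F(s)\,ds,\qquad 0<t\le1 .
\end{equation}
After $m$ iterations of this equation the remainder is at most $(G|\lambda|)^m\sup|F|/m!$. Therefore
\begin{equation}\label{eq:solution}
F(1)=V_K(\lambda),\qquad \sup|F|\le e^{G|\lambda|}.
\end{equation}

\subsection{The normalized polynomials}

For $a>0$ let $\nu_a$ be the distribution on $\D$ with density $\frac a\pi(1-|\gamma|^2)^{a-1}$.

\begin{proposition}[{\cite[Sections 5 and 6]{KK}}]\label{prop:KK}
Let $\alpha_k\sim\nu_{\beta(k+1)/2}$, $k\ge0$, be independent. Define polynomials in $w$ by $\Phi_0=\Phi_0^*=1$ and
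\[
\Phi_{k+1}=w\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_{k+1}^*=\Phi_k^*-\alpha_kw\Phi_k .
\]
Then the zeros of $\Phi_n$ have the distribution \eqref{eq:density}.
\end{proposition}

By induction, $\Phi_k^*(w)=w^k\overline{\Phi_k(1/\bar w)}$ and $\Phi_k(1)\ne0$. Set $\Psi_k=\Phi_k/\Phi_k(1)$, $\Psi_k^*=\Phi_k^*/\Phi_k^*(1)$ and $\gamma_k=\bar\alpha_k\overline{\Phi_k(1)}/\Phi_k(1)$. Then $\Psi_0=\Psi_0^*=1$ and
\begin{equation}\label{eq:szego}
\Psi_{k+1}=\frac{w\Psi_k-\gamma_k\Psi_k^*}{1-\gamma_k},\qquad
\Psi_{k+1}^*=\frac{\Psi_k^*-\bar\gamma_kw\Psi_k}{1-\bar\gamma_k}.
\end{equation}
The factor $\overline{\Phi_k(1)}/\Phi_k(1)$ has modulus one and depends only on $\alpha_0,\dots,\alpha_{k-1}$. By rotation invariance, the $\gamma_k$ have the same joint law as the $\alpha_k$. So whenever $\gamma_k\sim\nu_{\beta(k+1)/2}$, $0\le k<n$, are independent, the polynomial $\Psi_n$ defined by \eqref{eq:szego} has the law of $p_n$.

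For $\xi\in\C$ and $\eta\in\HH$ let
\[
\kappa(\xi,\eta)=\frac{\xi-\bar\eta}{\eta-\bar\eta}.
\]
This is the affine function of $\xi$ that equals $1$ at $\eta$ and $0$ at $\bar\eta$.

\begin{lemma}\label{lem:discrete}
Let $\xi_0,\dots,\xi_n\in\HH$, and define $\Psi_k$ by \eqref{eq:szego} with $\gamma_k=\frac{\xi_{k+1}-\xi_k}{\xi_{k+1}-\bar\xi_k}$. Then
\[
\Psi_k=1+(w-1)\sum_{j<k}\kappa(\xi_k,\xi_j)\Psi_j,\qquad 0\le k\le n.
\]
\end{lemma}

\begin{proof}
Consider the affine functions $L_k(\xi)=1+(w-1)\sum_{j<k}\kappa(\xi,\xi_j)\Psi_j$. We show by induction that $L_k(\xi_k)=\Psi_k$ and $L_k(\bar\xi_k)=\Psi_k^*$. This is clear for $k=0$. If it holds for $k$, then $L_{k+1}(\xi_k)=w\Psi_k$ and $L_{k+1}(\bar\xi_k)=\Psi_k^*$. The definition of $\gamma_k$ says that
\[
\xi_{k+1}=\frac{\xi_k-\gamma_k\bar\xi_k}{1-\gamma_k},\qquad
\bar\xi_{k+1}=\frac{\bar\xi_k-\bar\gamma_k\xi_k}{1-\bar\gamma_k}.
\]
Applying the affine function $L_{k+1}$ to these two affine combinations gives the two right hand sides of \eqref{eq:szego}.
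\end{proof}

\section{Hyperbolic Brownian motion}\label{sec:hbm}

This section contains the one estimate needed for Theorem \ref{thm:main}, followed by the construction of the coupling.

\subsection{The path and its kernel}

Hyperbolic Brownian motion is the diffusion in $\HH$ with generator $\frac12\Delta$, where $\Delta=y^2(\partial_x^2+\partial_y^2)$. We write $W$ for a copy started from $i$; then $x+yW$ is a copy started from $x+iy$. For $u\in\R$ define
\[
y_u=e^{b_2(u)-u/2},\qquad x_u=\int_0^uy_v\,db_1(v),\qquad Z_u=x_u+iy_u ,
\]
where $x$ is a Wiener integral conditionally on $b_2$. For each $v$, the process
\[
W^v_u=\frac{Z_{v+u}-x_v}{y_v},\qquad u\ge0,
\]
depends only on the increments of $b_1,b_2$ on $[v,v+u]$. It solves $dW^v=\Im W^v\,(db_1+i\,db_2)$ with $W^v_0=i$, so it is a copy of $W$.

We will use the time variable $t=e^{\beta u/4}$. Write $\hat Z(t)=Z_{(4/\beta)\log t}$ and $\hat y=\Im\hat Z$. From now on $K$ denotes the kernel
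\[
K(t,s)=\kappa\big(\hat Z(t),\hat Z(s)\big).
\]

\begin{lemma}\label{lem:bound}
Almost surely, $\sup_u|W_u|<\infty$ and $|K(t,s)|\le Cs^{-1/4}$ for all $0<s\le t\le1$.
\end{lemma}

\begin{proof}
The process $W$ is a time change of a planar Brownian motion from $i$, run at most until the time $\sigma$ when it hits $\R$. By the reflection principle $\PP(\sigma>\ell)\le\ell^{-1/2}$. Doob's inequality for the planar motion on $[0,\ell]$ then gives
\[
\PP\big(\sup\nolimits_u|W_u-i|>\ell\big)\le\ell^{-1/2}+2\ell^{-1}.
\]
For an integer $m\ge1$ put
\[
M_m=\sup_{u\ge0}|W^{-m}_u-i|\cdot\sup_{0\le u\le1}\big(\Im W^{-m}_u\big)^{-1}.
\]
These variables are identically distributed. The second factor is the maximum of a geometric Brownian motion on $[0,1]$, so $\EE\log^+M_1<\infty$. By the Borel--Cantelli lemma, $M_m\le Ce^{\beta m/16}$ for all $m$. If $-m\le v\le-m+1$ and $u\ge v$, then
\[
|\kappa(Z_u,Z_v)|\le1+\frac{|Z_u-Z_v|}{2y_v}\le1+M_m\le Ce^{\beta|v|/16}.
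\]
For $s=e^{\beta v/4}$ the last expression is $Cs^{-1/4}$.
\end{proof}

\subsection{Sampling at independent times}

For $a>0$ and i.i.d.~exponential variables $X_j$ of mean one, let
\begin{equation}\label{eq:T}
T_a=\sum_{j\ge0}\frac{2X_j}{(a+j)(a+j+1)},\qquad\text{so that}\qquad
\EE T_a=\frac2a,\quad\operatorname{Var}T_a\le\frac4{a^3}.
\end{equation}

\begin{lemma}\label{lem:sub}
If $T_a$ is independent of $W$, then $\frac{W_{T_a}-i}{W_{T_a}+i}$ has distribution $\nu_a$.
\end{lemma}

\begin{proof}
For $\xi=x+iy\in\HH$ let
\[
R(\xi)=\Big(1-\Big|\frac{\xi-i}{\xi+i}\Big|^2\Big)^{-1}=\frac{x^2+(1+y)^2}{4y}\ge1 .
\]
We have to show that $W_{T_a}$ has density $f_a=\frac a{4\pi}R^{-a-1}$ with respect to the hyperbolic area $y^{-2}dx\,dy$. Differentiation gives $\Delta R=2R-1$ and $y^2|\nabla R|^2=R(R-1)$. Hence $\Delta R^{-p}=p(p-1)R^{-p}-p^2R^{-p-1}$, and
\[
\tfrac12\Delta f_a=c\,(f_a-f_{a+1}),\qquad c=\tfrac12a(a+1).
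\]
The functions $f_a,f_{a+1}$ are bounded, so It\^o's formula gives
\[
f_a(\xi)=\int_0^\infty ce^{-cu}\,\EE f_{a+1}(x+yW_u)\,du .
\]
The heat kernel is symmetric with respect to the hyperbolic area. Thus this identity says that hyperbolic Brownian motion started with density $f_{a+1}$ has density $f_a$ at an independent exponential time of rate $c$.

Apply this $N$ times. Let $\eta_N$ have density $f_{a+N}$ and be independent of everything else, and let $T_{a,N}$ be the sum of the first $N$ terms of $T_a$. Then $\Re\eta_N+(\Im\eta_N)W_{T_{a,N}}$ has density $f_a$. As $N\to\infty$ we have $\eta_N\to i$ in probability and $T_{a,N}\to T_a$, which proves the claim.
\end{proof}

\begin{definition}[The coupling]\label{def:coupling}
Let $\tau_k$, $k\ge1$, be independent of each other and of $b_1,b_2$, with $\tau_k$ distributed as $T_{\beta k/2}$. For $0\le k\le n$ set
\[
t_{n,k}=\exp\Big(-\frac\beta4\sum_{j=k+1}^n\tau_j\Big).
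\]
Let $p_n$ be the polynomial $\Psi_n$ of Lemma \ref{lem:discrete} for the points $\xi_k=\hat Z(t_{n,k})$.
\end{definition}

This $p_n$ has the correct law. Indeed, $\gamma_k$ is the image of $W^v_{\tau_{k+1}}$ under $\xi\mapsto\frac{\xi-i}{\xi+i}$, where $v=\frac4\beta\log t_{n,k}$. Given all the $\tau_j$, the $\gamma_k$ depend on Brownian increments over disjoint intervals, and the conditional law of $\gamma_k$ depends only on $\tau_{k+1}$. So the $\gamma_k$ are independent, and $\gamma_k\sim\nu_{\beta(k+1)/2}$ by Lemma \ref{lem:sub}.

By \eqref{eq:T}, the variable $\frac\beta4\tau_j$ has mean $1/j$ and variance $O(j^{-3})$. Hence the series below converges a.s., and
\begin{equation}\label{eq:clock}
t_{n,k}=\frac{k+1}{n+1}\,e^{d_n-d_k},\qquad
d_k:=\sum_{j>k}\Big(\frac\beta4\tau_j-\log\frac{j+1}j\Big)\to0 .
\end{equation}
In particular, the step functions $\theta_n(s)=t_{n,\lfloor ns\rfloor}$ satisfy, almost surely,
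\begin{equation}\label{eq:theta}
\theta_n(s)\to s\quad\text{and}\quad s/C\le\theta_n(s)\le1\qquad\text{for all $s\in(0,1]$.}
\end{equation}

\section{Edge limit of the truncated ensemble}\label{sec:edge}

We first express $\cE_\beta$ through the kernel $K$, by repeating the proof of Lemma \ref{lem:discrete} in continuous time. Then we take the limit.

\begin{proposition}\label{prop:limit}
Almost surely, $\cE_\beta(z)=e^{-iz/2}V_K(iz)$ for all $z\in\C$.
\end{proposition}

\begin{proof}
Both sides are entire, so it is enough to prove the a.s.~equality for each fixed $|z|<1$. With $t=e^{\beta u/4}$, equation \eqref{eq:SDE} reads
\[
dA=-B\,db_1+\tfrac z2B\,dt,\qquad dB=B\,db_2-\tfrac z2A\,dt .
\]
Fix $v<0$. The process $X_u+iY_u=W^v_{u-v}$, $u\ge v$, is adapted to the increments of $b_1,b_2$, with $dX=Y\,db_1$ and $dY=Y\,db_2$. It\^o's formula gives
\[
d\Big(\frac BY\Big)=-\frac z2\,\frac AY\,dt,\qquad
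d\Big(A+\frac{XB}Y\Big)=\frac z2\Big(B-\frac{XA}Y\Big)dt .
\]
These are pathwise differential equations, so we may combine them with random coefficients that do not depend on $u$. As $\frac{\xi-x_u}{y_u}=\frac{(\xi-x_v)/y_v-X_u}{Y_u}$, we get for all $\xi\in\C$ at once
\[
d\Big(A-B\,\frac{\xi-x}y\Big)=\frac z2\Big(B+A\,\frac{\xi-x}y\Big)dt .
\]
Define
\[
L_t(\xi)=e^{izt/2}\Big(A_u-B_u\frac{\xi-x_u}{y_u}\Big),\qquad
F(t)=L_t(\hat Z(t))=e^{izt/2}(A_u-iB_u).
\]
Then
\[
\partial_tL_t(\xi)=\frac z2\,F(t)\Big(\frac{\xi-x_u}{y_u}+i\Big)=iz\,\kappa\big(\xi,\hat Z(t)\big)F(t).
\]
Integrate from $t_0=e^{\beta v/4}$ to $t$, and then set $\xi=\hat Z(t)$:
\[
F(t)=e^{izt_0/2}\big(A_v-B_vW^v_{u-v}\big)+iz\int_{t_0}^tK(t,s)F(s)\,ds .
\]
Now let $v\to-\infty$. We have $(A_v,B_v)\to(1,0)$, and $\sup|W^v|$ is a finite random variable whose law does not depend on $v$. So the first term tends to $1$ in probability, uniformly in $t$. The function $F$ is continuous and tends to $1$ at $0$, so it is bounded, and the integral converges by Lemma \ref{lem:bound}. Thus $F$ solves \eqref{eq:volterra} with $\lambda=iz$. By \eqref{eq:solution}, $e^{iz/2}\cE_\beta(z)=F(1)=V_K(iz)$.
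\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the coupling of Definition \ref{def:coupling}, and set
\[
K_n(t,s)=K\big(\theta_n(t),\theta_n(s)\big)\,\mathbf 1\{\lfloor ns\rfloor<\lfloor nt\rfloor\}.
\]
Lemma \ref{lem:discrete} says that $t\mapsto\Psi_{\lfloor nt\rfloor}(w)$ solves \eqref{eq:volterra} with kernel $K_n$ and $\lambda=n(w-1)$. Hence
\begin{equation}\label{eq:exact}
p_n(w)=V_{K_n}\big(n(w-1)\big).
\end{equation}
By Lemma \ref{lem:bound} and \eqref{eq:theta}, the kernels $K$ and $K_n$, $n\ge1$, are a.s.~all bounded by a single integrable function
\begin{equation}\label{eq:g}
g(s)=Cs^{-1/4}.
\end{equation}
By \eqref{eq:theta} and the continuity of $\hat Z$, we also have $K_n(t,s)\to K(t,s)$ for all $0<s<t\le1$. Dominated convergence in \eqref{eq:series} gives $c_m(K_n)\to c_m(K)$ for every $m$. Since $|c_m(K_n)|\le G^m/m!$, it follows that $V_{K_n}\to V_K$ uniformly on compacts. As $n(e^{iz/n}-1)\to iz$ uniformly on compacts, \eqref{eq:exact} and Proposition \ref{prop:limit} give
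\[
e^{-iz/2}p_n(e^{iz/n})\to e^{-iz/2}V_K(iz)=\cE_\beta(z)
\]
in the same sense.

The zeros of $p_n(e^{iz/n})$ in the strip $|\Re z|<\pi n$ are exactly the points $-in\log w_j$. The limit is not identically zero, because $\cE_\beta(0)=1$. Hurwitz's theorem now gives the vague convergence of the zeros, counted with multiplicity.
\end{proof}

\section{Error bound and rank-one perturbations}\label{sec:further}

We keep the coupling of Definition \ref{def:coupling} and the function $g$ of \eqref{eq:g}, with $G=\int_0^1g$.

\subsection{The rate of convergence}

The error in Theorem \ref{thm:main} is controlled by the distance between the two kernels.

\begin{lemma}\label{lem:rate}
Almost surely, for all $n\ge2$,
\[
D_n:=\sup_{0<t\le1}\int_0^t|K_n(t,s)-K(t,s)|\,ds\le C\,\frac{\log n}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Since $D_n\le2G$, we may assume that $n$ exceeds an a.s.~finite threshold.

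\emph{The nodes.} The series $\sum_{j\ge3}\frac j{\log j}\big(\frac\beta4\tau_j-\frac1j\big)$ has independent centered terms with summable variances, so it converges a.s. Summation by parts gives $d_k=o(k^{-1}\log k)$. By \eqref{eq:clock}, for large $n$ and all $s\in[n^{-2/3},1]$, both $s$ and $\theta_n(s)$ lie in the deterministic interval
\[
I_{n,k}=\{t>0:|\log(nt/k)|\le k^{-1}\log n\},\qquad k=\lfloor ns\rfloor .
\]

\emph{The path.} In the variable $u$, the interval $I_{n,k}$ has the form $[v,v+h]$ with $h=\frac{8\log n}{\beta k}$. Let $\rho\le1/2$. Until $|W^v-i|$ reaches $\rho$, both coordinates of $W^v$ are martingales whose quadratic variation grows at rate at most $4$. The exponential martingale inequality gives
\[
\PP\Big(\sup_{u\le h}|W^v_u-i|\ge\rho\Big)\le4e^{-\rho^2/(16h)}.
\]
Take $\rho=20\log n/\sqrt{\beta k}$. For large $n$ and $\lfloor n^{1/3}\rfloor\le k\le n$ we have $\rho\le1/2$, and the probability is at most $4n^{-3}$. By the Borel--Cantelli lemma, a.s.~none of these events occurs for large $n$. Then $|\hat Z(t')-\hat Z(t)|\le4\rho\,\hat y(t)$ for all $t,t'\in I_{n,k}$, and so
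\[
\eps_n(s):=\frac{|\hat Z(\theta_n(s))-\hat Z(s)|}{\hat y(s)}\le\frac{C\log n}{\sqrt{ns}},\qquad n^{-2/3}\le s\le1 .
\]

\emph{The kernels.} Suppose that $s\ge n^{-2/3}$ and $\lfloor ns\rfloor<\lfloor nt\rfloor$. With $s'=\theta_n(s)$ and $t'=\theta_n(t)$,
\[
K_n(t,s)-K(t,s)=K_n(t,s)\Big(1-\frac{\hat y(s')}{\hat y(s)}\Big)
+\frac{\hat Z(t')-\hat Z(t)-\overline{\big(\hat Z(s')-\hat Z(s)\big)}}{2i\,\hat y(s)}.
\]
Note that $\frac{\hat y(t)+\hat y(s)}{2\hat y(s)}=\Re K(t,s)\le g(s)$. So the difference is at most
\[
2g(s)\max\big(\eps_n(s),\eps_n(t)\big)\le Cs^{-3/4}\,\frac{\log n}{\sqrt n}
\]
in absolute value, and $s^{-3/4}$ is integrable. The remaining $s\in(0,t)$ lie in two intervals of length at most $n^{-2/3}$. As $g$ is decreasing, they contribute at most $4\int_0^{n^{-2/3}}g\le Cn^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $F$ and $F_n$ be the bounded solutions of \eqref{eq:volterra} with kernels $K$ and $K_n$, given by Picard iteration. By \eqref{eq:solution},
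\[
|F_n(t)-F(t)|\le|\lambda|e^{G|\lambda|}D_n+|\lambda|\int_0^tg(s)\,|F_n(s)-F(s)|\,ds .
\]
Gronwall's inequality gives $|V_{K_n}(\lambda)-V_K(\lambda)|\le|\lambda|e^{2G|\lambda|}D_n$. Now take $\lambda=n(e^{iz/n}-1)$.

If $|z|\le n$, then $|\lambda|\le2|z|$ and $|\lambda-iz|\le|z|^2/n$. Using \eqref{eq:exact} and $|V_K'(\mu)|\le Ge^{G|\mu|}$, we get
\[
|p_n(e^{iz/n})-V_K(iz)|\le2|z|e^{4G|z|}D_n+G\,\frac{|z|^2}n\,e^{2G|z|}.
\]
If $|z|>n$, we use that $V_{K_n}$ has degree $n$ and that $|\lambda|\le ne^{|z|/n}$. These give $|p_n(e^{iz/n})|\le e^{|z|}\sum_{m\le n}(Gn)^m/m!\le e^{(G+1)|z|}$, and so
\[
|p_n(e^{iz/n})-V_K(iz)|\le2e^{(G+1)|z|}\le\frac{2|z|}n\,e^{(G+1)|z|}.
\]
In both cases the theorem follows from Lemma \ref{lem:rate} and Proposition \ref{prop:limit}, after multiplying by $e^{-iz/2}$.
\end{proof}

The bound in \cite{LV} is stated for $p_{n-1}(e^{iz/n})$. Theorem \ref{thm:rate} holds in that form too, since replacing $z$ by $\frac{n-1}nz$ changes $V_K(iz)$ by at most $G|z|e^{G|z|}/n$.

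\subsection{Multiplicative perturbations}

For $r\in[0,1]$ let $\Circ^{[r]}_{n,\beta}=\Circ_{n,\beta}\cdot\diag(r,1,\dots,1)$. By \cite[Section 7]{KK}, the eigenvalues of $\Circ^{[r]}_{n+1,\beta}$ are distributed as the zeros of $w\Phi_n-r\omega\Phi_n^*$. Here $\Phi_n$ is as in Proposition \ref{prop:KK}, and $\omega$ is independent and uniform on the unit circle.

\begin{corollary}[\cite{LV}]\label{cor:pert}
Let $q$ be a standard Cauchy variable independent of $b_1,b_2$. The conclusions of Theorem \ref{thm:main} hold for the eigenvalues of $\Circ^{[r]}_{n,\beta}$, with $\cE_\beta$ replaced by
\[
A(0,\cdot)-c_rB(0,\cdot),\qquad c_r=\frac{q+i\frac{1-r}{1+r}}{1-iq\frac{1-r}{1+r}}.
\]
\end{corollary}

\begin{proof}
Take $q$ independent of the $\tau_k$ as well, and let $\omega=\frac{q-i}{q+i}$, which is uniform on the circle. By rotation invariance of $\omega$, the normalized characteristic polynomial of $\Circ^{[r]}_{n+1,\beta}$ can be realized as
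\[
\frac{wp_n(w)-r\omega p_n^*(w)}{1-r\omega},\qquad p_n^*(w)=w^n\overline{p_n(1/\bar w)}.
\]
The function $\overline{\cH_\beta(u,\bar z)}$ also solves \eqref{eq:SDE}, so it equals $\cH_\beta(u,z)$. Theorem \ref{thm:main} therefore gives $e^{-iz/2}p_n^*(e^{iz/n})\to\overline{\cE_\beta(\bar z)}=A(0,z)+iB(0,z)$. The limit of the displayed polynomial, scaled in the same way, is $A-i\frac{1+r\omega}{1-r\omega}B=A-c_rB$. The convergence is locally uniform, so scaling by $n+1$ instead of $n$ gives the same limit. Hurwitz's theorem applies as before.
\end{proof}

For $r=1$ we have $c_r=q$. In this case the corollary is the convergence of the characteristic polynomial of the circular beta ensemble to the stochastic zeta function, proved in \cite{VVzeta}.

\section{Open problems}\label{sec:open}

\noindent\textbf{Problem 1.} The nodes $t_{n,k}$ are independent of the Brownian path and lie within $O(n^{-1}\log n)$ of $k/n$. Lemma \ref{lem:rate} makes no use of cancellation between different cells. Is the true error in Theorem \ref{thm:rate} of order $n^{-1+o(1)}$?

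\medskip
\noindent\textbf{Problem 2.} Li and Valk\'o also find the edge limits of the truncated real orthogonal and circular Jacobi beta ensembles, which we have not treated. Lemma \ref{lem:discrete} holds for any path. Is there a version of Lemma \ref{lem:sub} for the coefficients of these models?

\end{document}
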